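# Hodge–Riemann relations and the strong Lefschetz property for Hessenberg power-sum complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harima, Isogawa and Watanabe proved the strong Lefschetz property for a binary tree of complete intersections containing the ideals of consecutive power sums. We prove the hard Lefschetz theorem and the Hodge–Riemann relations, on an explicit cone, for a much larger family. It contains their tree, all monomial complete intersections, and the cohomology rings of regular nilpotent Hessenberg varieties of type A. We also deform the power sums in a parameter and prove the strong Lefschetz property for every parameter value giving an Artinian quotient. Finally, we prove it for every Artinian Gorenstein ideal that is generated by symmetric polynomials and stable under two fixed derivations.

## 1. Introduction

Let $K$ be a field of characteristic zero and $R=K[x_1,\dots,x_n]$. Write $p_k$ for the power sums and $e_k$ for the elementary symmetric polynomials. All ideals are homogeneous. We call $I$ Artinian or Gorenstein if $R/I$ is.

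A degree-one operator $\ell$ on a finite-dimensional graded space $M$ is **$s$-Lefschetz** if $\ell^{s-2i}:M_i\to M_{s-i}$ is bijective for all $i\le s/2$. All powers of $\ell$ then have maximal rank in every degree. So an algebra with such a linear form has the strong Lefschetz property (SLP).

### Known results

The conjecture that every Artinian complete intersection has the SLP is open; see [L] for recent progress on its weak form. For $a\ge1$ and $1\le m\le n$ put
$$P(a,m)=(p_a,\dots,p_{a+m-1},e_{m+1},\dots,e_n).$$
The strongest earlier results I know for the families considered here are the following.

* Monomial complete intersections have the SLP (Stanley [S], Watanabe [W]).
* The ideals $P(a,n)$ have the SLP (Harima–Watanabe [HW]).
* The ideals $P(a,m)$ and $P(a,m):x_n^i$ have the SLP (Harima–Isogawa–Watanabe [HIW, Theorem 5.3 and Remark 5.4]). These ideals form their binary tree. Their proof gives neither explicit Lefschetz elements nor Hodge–Riemann relations.
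* The cohomology rings of regular nilpotent Hessenberg varieties satisfy hard Lefschetz and the Hodge–Riemann relations (Abe–Horiguchi–Masuda–Murai–Sato [AHMMS, Theorem 12.1]).

### New results

A *Hessenberg function* is a nondecreasing map $h:\{1,\dots,n\}\to\{1,\dots,n\}$ with $h(i)\ge i$. Let $\mathbf a=(a_1\le\dots\le a_n)$ be nonnegative integers with $a_i+h(i)-i\ge1$ for all $i$. Define
$$I(\mathbf a,h)=(g_1,\dots,g_n),\qquad g_i=\sum_{k=1}^{i}x_k^{a_i}\prod_{l=i+1}^{h(i)}(x_k-x_l).$$

Three special cases appear in the list above.

* If $h(i)=i$ for all $i$, the ideal is $(x_1^{a_1},\dots,x_n^{a_n})$.
* If $h\equiv n$ and all $a_i=a$, it is $P(a,n)$.
* If all $a_i=1$, it presents the cohomology of a regular nilpotent Hessenberg variety [AHHM, AHMMS].

A simple further example, with $h(i)=\min(i+1,n)$, is the ideal generated by $p_a$ and the forms $(x_1^a+\dots+x_i^a)(x_i-x_{i+1})$ for $i<n$.

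Let $J^{[d]}$ be the ideal generated by all $f(x_1^d,\dots,x_n^d)$ with $f\in J$. Put
$$\mathcal C_n=\{t_1x_1+\dots+t_nx_n:\ t_1>t_2>\dots>t_n>0\}.$$

**Theorem A.** *Let $I$ be one of the ideals $I(\mathbf a,h)$ or $P(a,m)$. Let $\mu_1\ge\dots\ge\mu_n\ge0$ be integers with $x^\mu\notin I$, and put $J=I:x^\mu$.*

1. *$I$ is an Artinian complete intersection, and hence $J$ is Gorenstein.*
2. *For $K=\mathbb R$, the algebra $R/J$ satisfies hard Lefschetz and the Hodge–Riemann relations for every $\ell\in\mathcal C_n$.*
3. *For every $K$ and every $d\ge1$, the algebra $R/J^{[d]}$ has the SLP.*
4. *The cone is sharp. If $J=P(a,n)$ with $a>n\ge2$, then no boundary point of $\mathcal C_n$ is a strong Lefschetz element.*

Since $P(a,m)$ is symmetric, permuting the variables covers its colon by *any* monomial. The theorem of [HIW] is the case of (3) in which $I=P(a,m)$, $d=1$, and the monomial involves one variable.

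The second theorem replaces the powers $x_k^a$ by other forms. Define $W_k\in\mathbb Q[\kappa][x_1,\dots,x_n]$ by
$$\Phi(t)=\prod_{i=1}^n(1-x_it)^{-\kappa}=1+\kappa\sum_{k\ge1}W_kt^k .$$
At $\kappa=0$ we have $W_k=p_k/k$. At $\kappa=1$, $W_k$ is the complete symmetric polynomial. Put
$$\Sigma(a,n)=\{-i/j:\ 1\le i\le a-1,\ 1\le j\le n\}.$$

**Theorem B.** *Let $f_1,\dots,f_n$ be forms of degree $a\ge1$ with $\sigma f_k=f_{\sigma(k)}$ for all $\sigma\in\mathfrak S_n$. For a Hessenberg function $h$ put*
$$I(f,h)=\Big(\sum_{k\le i}f_k\prod_{l=i+1}^{h(i)}(x_k-x_l):\ 1\le i\le n\Big).$$

1. *If $R/(f_1,\dots,f_n)$ is Artinian with strong Lefschetz element $p_1$, then $R/I(f,h)$ is an Artinian complete intersection with the SLP.*
2. *Let $f_k=x_k\,\partial W_a/\partial x_k$ and $\kappa\in K$. Then $I(f,h)$ is Artinian if and only if $\kappa\notin\Sigma(a,n)$, and in that case it has the SLP. For $h\equiv n$ this ideal is $(W_a,\dots,W_{a+n-1})$.*

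The third theorem needs no formula for the generators. Put $L_j=\sum_i x_i^{j+1}\partial/\partial x_i$.

**Theorem C.** *Every Artinian Gorenstein ideal that is generated by symmetric polynomials and stable under $L_1$ and $L_2$ has the SLP. In particular,*
$$(W_a,\dots,W_{a+m-1},e_{m+1},\dots,e_n)$$
*has the SLP whenever it is Artinian, that is, whenever $\kappa\notin\Sigma(a,m)$.*

The case $\kappa=0$ of the last statement is [HIW, Theorem 5.3]. These theorems do not settle the general conjecture, nor the question in [HIW] about arbitrary binary trees.

### Sources of ideas

Passing to invariants in the cohomology of a regular semisimple Hessenberg variety comes from [AHHM, AHMMS]. We apply it after a base change of equivariant cohomology. When $\mathbf a$ is constant, $R/I(\mathbf a,h)$ is a Solomon–Terao algebra in the sense of [AMMN]. Theorem B(2) uses the Cherednik algebra modules of Chmutova–Etingof [CE]. Ideals generated by invariants of complex reflection groups were studied by Wachi [Wa], and I claim no priority for the special case $P(a,n)^{[d]}$.

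## 2. Constructing Lefschetz operators

By the Clebsch–Gordan rule, if $\ell$ is $s$-Lefschetz and $\ell'$ is $s'$-Lefschetz, then $\ell\otimes1+1\otimes\ell'$ is $(s+s')$-Lefschetz.

For a degree-one operator $z$ on $M$ and $k\ge1$, put
$$U_k(M,z)=\ker z^k\big/\big(\ker z^{k-1}+z\ker z^{k+1}\big).$$
In a homogeneous Jordan basis for $z$, the generators of the chains of length $k$ give a basis of $U_k$. These are the central simple modules of [HW]. The following lemma is a module version of results proved there.

**Lemma 1.** *Let $z,\lambda$ be commuting degree-one operators on a finite-dimensional graded space $M$. Under either hypothesis below, $\lambda+\tau z$ is $s$-Lefschetz for all but finitely many $\tau\in K$.*

*(a) $M$ is a graded free module over a graded algebra $B=K\oplus B_+$, with $z\in B_1$, and $\lambda$ is $B$-linear. Moreover, for some $s'$, $z$ is $s'$-Lefschetz on $B$ and $\lambda$ is $(s-s')$-Lefschetz on $M/B_+M$.*

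*(b) $\lambda$ is $(s-k+1)$-Lefschetz on $U_k(M,z)$ for every $k$.*

*Proof.* In each case we define a second grading, called weight, with these properties:

* $z$ is homogeneous of some weight $r>0$;
* $\lambda=\sum_{j\ge0}\lambda_j$, where $\lambda_j$ has weight $j$;
* $\lambda_0+z$ is $s$-Lefschetz.

This suffices. Conjugation by $\varepsilon^{\rm weight}$ takes $\lambda+\varepsilon^{-r}z$ to $z+\sum_j\varepsilon^j\lambda_j$, whose Lefschetz determinants are nonzero at $\varepsilon=0$. So the Lefschetz determinants of $\lambda+\tau z$ are nonzero polynomials in $\tau$.

In case (a), a homogeneous basis identifies $M$ with $B\otimes(M/B_+M)$. Take the weight to be the degree in $B$. Then $\lambda_0=1\otimes\lambda$, and Clebsch–Gordan applies.

In case (b), choose a homogeneous Jordan basis. If $v$ generates a chain of length $k$, give $z^jv$ weight $2j-k$. The vector $\lambda v$ lies in $\ker z^k$. It is therefore a combination of vectors $z^jv'$, where $v'$ generates a chain of length $k'\le j+k$. The change of weight is $2j-k'+k\ge j$, and it is zero only when $j=0$ and $k'=k$. Since $\lambda$ commutes with $z$, the same holds along the whole chain. Thus $\lambda_0+z$ is the natural operator on $\bigoplus_kU_k\otimes K[z]/(z^k)$, and Clebsch–Gordan applies again. ∎

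## 3. The ideals $I(f,h)$ and rings of invariants

Let $\mathsf S=\operatorname{diag}(1,\dots,n)$. Let $X_h$ be the variety of complete flags $V_\bullet$ in $\mathbb C^n$ with $\mathsf SV_i\subset V_{h(i)}$ for all $i$. The diagonal torus $T$ acts on $X_h$. We halve cohomological degrees and use the following facts from [DPS, T]; see also [AHHM, §8].

The projective variety $X_h$ is smooth of pure dimension $N_h=\sum_i(h(i)-i)$ and has no odd cohomology. The ring $\mathcal H=H_T^*(X_h;K)$ is a finite free module over $K[y]=K[y_1,\dots,y_n]$, and $\mathcal H/(y)\mathcal H=H^*(X_h;K)$. Restriction to the fixed points identifies $\mathcal H$ with the ring of tuples $(u_w)_{w\in\mathfrak S_n}$ in $K[y]$ such that
$$u_w\equiv u_{w(i\,j)}\pmod{y_{w(i)}-y_{w(j)}}\qquad\text{whenever } i<j\le h(i).\tag{1}$$
We choose signs so that $x_i=-c_1^T(V_i/V_{i-1})$ is the tuple $(y_{w(i)})_w$. The class $\rho=\sum_i(n-i)x_i$ is ample, so it is $N_h$-Lefschetz on $H^*(X_h;K)$.

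The dot action of $\mathfrak S_n$ on $\mathcal H$ is $(\sigma u)_w=\sigma(u_{\sigma^{-1}w})$. It permutes the $y_i$ and fixes the $x_i$. An invariant tuple satisfies $u_w=w(u_{\rm id})$, so $\mathcal H^{\mathfrak S_n}=K[x_1,\dots,x_n]=R$.

**Proposition 2.** *If $\sigma f_k=f_{\sigma(k)}$ for all $\sigma$ and $k$, then*
$$\big(\mathcal H/(f_1(y),\dots,f_n(y))\mathcal H\big)^{\mathfrak S_n}=R/I(f,h).$$

*Proof.* Taking invariants is exact, so we must find the invariants of $\sum_kf_k(y)\mathcal H$. By averaging, they are the sums $\sum_kf_k(y)u^k$ with $u^k\in\mathcal H$ and $\sigma u^k=u^{\sigma(k)}$.

A family of tuples with this equivariance has the form $u^k_w=w(\theta_{w^{-1}(k)})$, where the polynomials $\theta_k=u^k_{\rm id}$ are arbitrary. By equivariance, all $u^k$ lie in $\mathcal H$ if and only if they all satisfy (1) at $w={\rm id}$. The transposition $(i\,j)$ acts trivially modulo $y_i-y_j$. Renaming $y$ as $x$, the condition is therefore
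$$\theta_i\equiv\theta_j\pmod{x_i-x_j}\qquad\text{whenever } i<j\le h(i).\tag{2}$$
Hence the ideal of invariants is $\{\sum_kf_k\theta_k:\theta\text{ satisfies (2)}\}$.

Let $\psi_i$ be the vector whose $k$-th entry is $\prod_{l=i+1}^{h(i)}(x_k-x_l)$ for $k\le i$, and $0$ for $k>i$. It satisfies (2). This is clear for two indices on the same side of $i$. If $k\le i<j\le h(k)$, then $j\le h(i)$, so $x_k-x_j$ divides the $k$-th entry.

Conversely, suppose $\theta$ satisfies (2) and $\theta_k=0$ for all $k>i$. Then $\prod_{l=i+1}^{h(i)}(x_i-x_l)$ divides $\theta_i$, so subtracting a multiple of $\psi_i$ kills the $i$-th entry. By descending induction the $\psi_i$ generate all solutions of (2). They give the generators of $I(f,h)$. ∎

**Proof of Theorem B(1).** Put $B=K[y]/(f(y))$ and $M=\mathcal H\otimes_{K[y]}B$. This is a finite free $B$-module with $M/B_+M=H^*(X_h;K)$. By Proposition 2, $I(f,h)$ is Artinian. It has $n$ generators of positive degree, so it is a complete intersection.

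In $\mathcal H$ we have $p_1(y)=p_1(x)$. By Lemma 1(a), $\rho+\tau p_1$ is $(n(a-1)+N_h)$-Lefschetz on $M$ for all but finitely many $\tau$. This operator commutes with $\mathfrak S_n$. Hence it is also Lefschetz on $M^{\mathfrak S_n}=R/I(f,h)$. ∎

Taking $f_k=x_k^a$ shows that $I(\mathbf a,h)$ is Artinian when $\mathbf a$ is constant. The general case reduces to this one.

**Proposition 3.** *We have $I(\mathbf a,h)=I((a_n,\dots,a_n),h):\prod_ix_i^{a_n-a_i}$.*

*Proof.* Let $\mathbf b$ be nondecreasing, and let $g_j$ be the generators of $I(\mathbf b,h)$. Put $\pi_j(t)=t^{b_j}\prod_{l=j+1}^{h(j)}(t-x_l)$. We first show that
$$\sum_{k\le j}G(x_k)\in(g_1,\dots,g_j)\qquad\text{for all } G\in\pi_jR[t].\tag{3}$$
Write $G=c\pi_j+(t-x_j)\pi_jG'$ with $c\in R$. The first term contributes $cg_j$. The second vanishes at $t=x_j$ and, for $j>1$, is divisible by $\pi_{j-1}$. So (3) follows by induction on $j$.

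Now suppose $I(\mathbf b,h)$ is Artinian. Suppose also that lowering $b_i$ by one gives a nondecreasing sequence $\mathbf b'$ with $\mathbf b'\ge\mathbf a$ entrywise. Let $g_i'$ be the new $i$-th generator. By (3),
$$g_i-x_ig_i'=\sum_{k<i}x_k^{b_i-1}\prod_{l=i}^{h(i)}(x_k-x_l)\in(g_1,\dots,g_{i-1}).$$
Thus $I(\mathbf b,h)=(g_1,\dots,x_ig_i',\dots,g_n)$. These generators form a regular sequence, so $x_i$ is a nonzerodivisor modulo the $g_j$ with $j\ne i$. Therefore $I(\mathbf b,h):x_i=I(\mathbf b',h)$, and this ideal is again Artinian.

Starting from the constant sequence, lower the first entry to $a_1$, then the second to $a_2$, and so on. ∎

**Proof of Theorem A(1).** Proposition 3 shows that $I(\mathbf a,h)$ is Artinian. For $h\equiv n$, the $i$-th generator of $I(f,h)$ equals $\sum_{k=1}^nf_k\prod_{l>i}(x_k-x_l)$. A triangular change of generators then gives
$$I(f,h)=\Big(\sum_kx_k^jf_k:\ 0\le j<n\Big)\qquad(h\equiv n).\tag{4}$$
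So $P(a,n)$ is Artinian. A common zero of $e_{m+1},\dots,e_n$ has at most $m$ nonzero coordinates. Applying the previous case in $m$ variables shows that $P(a,m)$ is Artinian too. ∎

## 4. Kähler modules

In this section and the next, $K=\mathbb R$. Let $\mathcal C$ be a nonempty open convex cone of linear forms in a polynomial ring. A finite-dimensional graded module $M=\bigoplus_{i=0}^sM_i$ is **Kähler of degree $s$ for $\mathcal C$** if it carries a nondegenerate symmetric bilinear form $Q$ such that:

* $Q(M_i,M_j)=0$ for $i+j\ne s$, and the variables are self-adjoint;
* for $\ell\in\mathcal C$, $i\le s/2$ and nonzero $u\in M_i$ with $\ell^{s-2i+1}u=0$, we have
$$(-1)^iQ(u,\ell^{s-2i}u)>0.$$

These inequalities are the *Hodge–Riemann relations*. Elements of $M_i$ killed by $\ell^{s-2i+1}$ are called *primitive*. The relations make $\ell^{s-2i}$ injective on $M_i$. Since $\dim M_i=\dim M_{s-i}$, every $\ell\in\mathcal C$ is $s$-Lefschetz; this is *hard Lefschetz*.

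We use the following theorem of Cattani, Kaplan and Schmid.

**Descent Lemma** ([CKS, Lemma 1.16]; [C, Theorem 3.2]). *If $M$ is Kähler of degree $s$ for $\mathcal C$ and $z\in\overline{\mathcal C}$, then $M/\ker z$, with the form $Q(u,zv)$, is Kähler of degree $s-1$ for $\mathcal C$.*

The next consequence is also contained in [AHL, §1]. We include a short proof.

**Lemma 4.** *Under the same hypotheses, $U_k(M,z)$ is Kähler of degree $s-k+1$ for $\mathcal C$.*

*Proof.* We have $U_k(M,z)=U_1(M/\ker z^{k-1},z)$. By repeated descent it is enough to treat $U_1=\ker z/(\ker z\cap zM)$. Since $(\ker z)^\perp=zM$, the form induced by $Q$ on $U_1$ is nondegenerate.

Let $u\in M_i\cap\ker z$ represent a nonzero primitive class of $U_1$, and put $r=s-2i\ge0$. Then $\ell^{r+1}u\in zM_{s-i}$. Hard Lefschetz on $M/\ker z$ gives $v\in M_{i-1}$ with $\ell^{r+1}u=\ell^{r+1}zv$. So $u'=u-zv$ is primitive in $M$, and it is nonzero because $u\notin zM$.

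Also $z^2\ell^{r+1}v=0$. Hence $v$ is primitive in $M/\ker z^2$, which is Kähler of degree $s-2$. Using $zu=0$, we obtain
$$(-1)^iQ(u,\ell^ru)=(-1)^iQ(u',\ell^ru')+(-1)^{i-1}Q(v,z^2\ell^rv)>0.\qquad∎$$

For a graded $R$-module $M$, put $M^{[d]}=M\otimes_R\mathbb R[u_1,\dots,u_n]$, where $x_i\mapsto u_i^d$. Give $u_i$ degree $1$ and $M_j$ degree $dj$. After renaming variables, $(R/J)^{[d]}=R/J^{[d]}$.

**Proposition 5.** *If $M$ is Kähler of degree $s$ for $\mathcal C_n$, then some linear form is $(ds+n(d-1))$-Lefschetz on $M^{[d]}$.*

*Proof.* We use induction on $n$. For $n=0$ the cone is $\{0\}$. Then $M$ is concentrated in degree $s/2$, and the claim holds.

Let $n\ge1$. The form $x_1$ lies in $\overline{\mathcal C_n}$ and kills $U_k=U_k(M,x_1)$. By Lemma 4, $U_k$ is Kähler of degree $s-k+1$ over $\mathbb R[x_2,\dots,x_n]$, for the cone $t_2>\dots>t_n>0$.

Take a homogeneous Jordan basis of $M$ for $x_1$. If $v$ generates a chain of length $k$, then each vector $v\otimes u_2^{\alpha_2}\cdots u_n^{\alpha_n}$ with $0\le\alpha_i<d$ generates a $u_1$-chain of length $dk$. Together these chains form a basis of $M^{[d]}$. Consequently the natural $\mathbb R[u_2,\dots,u_n]$-linear map
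$$U_k^{[d]}\longrightarrow U_{dk}(M^{[d]},u_1)$$
is an isomorphism, where $U_k^{[d]}$ is formed in $n-1$ variables. Moreover $U_j(M^{[d]},u_1)=0$ when $d\nmid j$.

By induction, a general linear form in $u_2,\dots,u_n$ is $s_k$-Lefschetz on $U_k^{[d]}$ for every $k$, where
$$s_k=d(s-k+1)+(n-1)(d-1)=\big(ds+n(d-1)\big)-dk+1.$$
Lemma 1(b) finishes the proof. ∎

**Lemma 6.** *Let $A$ be a standard graded Artinian Gorenstein $\mathbb R$-algebra of socle degree $s$. Let $Y$ be a nonempty smooth complex projective variety of pure dimension $s$. Suppose a graded homomorphism $A\to H^{2*}(Y;\mathbb R)$ maps $\mathcal C$ to Kähler classes. Then $A$ is Kähler of degree $s$ for $\mathcal C$.*

*Proof.* Put $Q(u,v)=\int_Yuv$. For $\ell\in\mathcal C$ we have $\int_Y\ell^s>0$, so integration is nonzero on the socle. Hence $Q$ is nondegenerate and the homomorphism is injective. Since $\mathcal C$ spans $A_1$, the image of $A_i$ consists of real $(i,i)$-classes. The classical Hodge–Riemann relations on $Y$ give the required inequalities. ∎

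## 5. Proof of Theorem A(2)–(4)

**Part (2).** The sequence $(a_n-a_i)_i$ is nonincreasing. So by Proposition 3 we may assume that we are in one of two cases:

* $I=I((a,\dots,a),h)$, in which case we put $m=n$;
* $I=P(a,m)$, in which case we put $h\equiv n$.

In both cases $A=R/I$ has socle degree $s=m(a-1)+N_h$.

*Step 1: a geometric model.* On $(\mathbb P^{a-1})^m$ consider the bundle
$$E=\mathcal O_1(-1)\oplus\dots\oplus\mathcal O_m(-1)\oplus\mathcal O^{\,n-m},$$
where $\mathcal O_i(-1)$ is pulled back from the $i$-th factor. Let $\mathsf S$ act by the scalar $i$ on the $i$-th line bundle. Let $Y$ be the bundle of complete flags $V_\bullet$ in $E$ with $\mathsf SV_i\subset V_{h(i)}$. It is a locally trivial bundle with fibre $X_h$, so it is smooth and projective of pure dimension $s$.

Send $x_i$ to $-c_1(V_i/V_{i-1})$. We claim that this kills $I$. Write $y_i$ for the hyperplane classes, so that $y_i^a=0$.

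For $P(a,m)$, every symmetric polynomial in the $x_i$ equals its value at $(y_1,\dots,y_m,0,\dots,0)$. So the generators of $I$ vanish.

In the other case $Y=((\mathbb C^a\setminus0)^n\times X_h)/T$. The map $R\to H^*(Y)$ therefore factors through $\mathcal H/(y_1^a,\dots,y_n^a)\mathcal H$, and Proposition 2 shows that it kills $I$.

The bundle $E$ is a subbundle of a trivial bundle. So each $V_k$ defines a morphism from $Y$ to a Grassmannian, under which the Plücker class pulls back to $\omega_k=x_1+\dots+x_k$. The product of these $n$ morphisms is a closed embedding, because $V_n=E$ embeds the base. The cone $\mathcal C_n$ consists of the positive combinations of $\omega_1,\dots,\omega_n$. Hence it maps to Kähler classes.

*Step 2: the colon ideal.* With $\mu_{n+1}=0$, put
$$F=\bigoplus_kV_k^{\oplus(\mu_k-\mu_{k+1})},\qquad q(\zeta)=\prod_i(\zeta-x_i)^{\mu_i}.$$
Let $Z\to Y$ be the bundle of lines in $F\oplus\mathcal O$, and let $\zeta=c_1(\mathcal O_Z(1))$. Then $\dim Z=s+|\mu|$, and the projective bundle relation is $\zeta q(\zeta)=0$. So the complete intersection
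$$\widetilde A=A[\zeta]/(\zeta q(\zeta)),$$
whose socle degree is $s+|\mu|$, maps to $H^*(Z)$.

The bundle $F\oplus\mathcal O$ is also a subbundle of a trivial bundle. Thus $Z$ embeds in the product of $Y$ and a projective space, with $\zeta$ the hyperplane class of the second factor. So $\ell+\tau\zeta$ is Kähler for $\ell\in\mathcal C_n$ and $\tau>0$. By Lemma 6, $\widetilde A$ is Kähler for this cone, whose closure contains $\zeta$. By Lemma 4, $U_1(\widetilde A,\zeta)$ is Kähler of degree $s+|\mu|$ for $\mathcal C_n$.

Since $\zeta$ is a nonzerodivisor in $A[\zeta]$, its kernel on $\widetilde A$ is generated by $q(\zeta)$. The module $U_1$ is the image of this kernel in $\widetilde A/\zeta\widetilde A=A$. Thus
$$U_1(\widetilde A,\zeta)\cong q(0)A=x^\mu A\cong(R/J)(-|\mu|).$$
Shift the degrees and multiply the form by $(-1)^{|\mu|}$. This shows that $R/J$ is Kähler of degree $s-|\mu|$ for $\mathcal C_n$.

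**Part (3).** Over $\mathbb R$ this follows from part (2) and Proposition 5. The ideal $J^{[d]}$ is defined over $\mathbb Q$. Its Lefschetz determinants are therefore nonzero polynomials, with rational coefficients, in the coefficients of the linear form. So there is a rational Lefschetz element, and it works over every $K$.

**Part (4).** A boundary point $\ell=\sum t_ix_i$ satisfies $t_i=t_{i+1}$ for some $i$, or $t_n=0$.

The socle of $R/P(a,n)$ is spanned by the Jacobian of the generators, which is alternating. If $t_i=t_{i+1}$, a transposition both fixes and negates $\ell^s$. Hence $\ell^s=0$.

Suppose $t_n=0$, and put $\delta=\prod_{j<n}(x_n-x_j)$. Its degree is $n-1<a$, so $\delta\notin P(a,n)$. On the other hand,
$$x_n^a\delta=\sum_kx_k^a\prod_{j<n}(x_k-x_j)\in P(a,n).$$
Hence $P(a,n):\delta$ contains the power sums of degrees $a,\dots,a+n-2$ in $x_1,\dots,x_{n-1}$. It therefore contains every form in these variables of degree greater than $s-(a-1)-(n-1)$. As $a>n$, we get $\ell^{s-2(n-1)}\delta=0$. So hard Lefschetz fails in degree $n-1$. ∎

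## 6. Proof of Theorem B(2)

Write $[t^j]$ for the coefficient of $t^j$. Differentiating $\Phi$ gives
$$f_k=x_k\,[t^{a-1}]\frac{\Phi(t)}{1-x_kt}.$$

Suppose $\kappa=-i/j$ with $1\le i\le a-1$ and $1\le j\le n$. At the point with $j$ coordinates equal to $1$ and the rest $0$, all $f_k$ vanish, because $[t^{a-1}](1-t)^{i-1}=0$. So $I(f,h)$ is not Artinian.

Now let $\kappa\notin\Sigma(a,n)$. Everything is defined over $\mathbb Q(\kappa)$, which embeds in $\mathbb C$, so we may take $K=\mathbb C$. Put $x_k=u_k^2$ and $v_k=f_k/u_k\in\mathbb C[u]$.

Consider the polynomial representation $\mathbb C[u]$ of the rational Cherednik algebra of type $B_n$. Take parameter $-\kappa$ on the transpositions and $c_1=a-\tfrac12+(n-1)\kappa$ on the sign changes. We use [CE, §2.1, Proposition 4.1 and Theorem 4.3(i)], with $l=2$, $r=2a-1$ and $k=-\kappa$ in their notation. These results state the following.

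* The $v_k$ span a subrepresentation of the reflection group that is killed by all Dunkl operators. The ideal $(v_1,\dots,v_n)$ is therefore a submodule.
* For $\kappa\notin\Sigma(a,n)$, the quotient $\mathbb C[u]/(v)$ is finite-dimensional.
* The algebra contains an $\mathfrak{sl}_2$-triple with raising operator $\frac12\sum u_k^2$. Its semisimple element acts in $u$-degree $j$ by
$$j+\tfrac n2+\kappa n(n-1)-nc_1=j-n(a-1).$$

The raising operator commutes with the sign changes of the $u_k$. Since $v_k$ is odd in $u_k$ and even in the other variables, the invariants of $\mathbb C[u]/(v)$ under sign changes form the ring $R/(f_1,\dots,f_n)$. Its part of $x$-degree $i$ has $\mathfrak{sl}_2$-weight $2i-n(a-1)$. So this ring is Artinian and $p_1$ is $n(a-1)$-Lefschetz on it. Theorem B(1) now gives the SLP for every $h$.

It remains to identify the ideal for $h\equiv n$. We have $L_jW_k=[t^{k+j}]\,\Phi\sum_{i>j}p_it^i$ and $\Phi\sum_{i\ge1}p_it^i=\sum_kkW_kt^k$. Hence, for $j\ge0$ and $k\ge1$,
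$$L_jW_k=(k+j)W_{k+j}-\kappa\sum_{i=1}^jp_iW_{k+j-i}.\tag{5}$$
Since $\sum_kx_k^jf_k=L_jW_a$, formulas (4) and (5) give $I(f,h)=(W_a,\dots,W_{a+n-1})$. ∎

## 7. Proof of Theorem C

Let $I$ be an ideal as in the theorem. Put $\Lambda=K[p_1,\dots,p_n]$, $I_0=I\cap\Lambda$ and $B=\Lambda/I_0$. Then $R/I=R\otimes_\Lambda B$ is free over $B$. Its fibre is the coinvariant algebra, which is the cohomology ring of the full flag variety.

Since $R/I$ is Gorenstein and free over $B$, the algebra $B$ is Gorenstein. Let $s$ be its socle degree. Let $\phi:B\to K$ be a nonzero linear functional supported in degree $s$. We show that $p_1$ is $s$-Lefschetz on $B$.

The ideal $I_0$ is stable under $L_0$, $L_1$ and $L_2$. Because $[L_1,L_j]=(j-1)L_{j+1}$, it is stable under every $L_j$ with $j\ge0$. For $u,v\in\Lambda$ put
$$\Gamma(u,v)=\sum_ix_i\frac{\partial u}{\partial x_i}\frac{\partial v}{\partial x_i}=\sum_{j=1}^nj\,\frac{\partial v}{\partial p_j}\,L_{j-1}u .$$
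The second expression shows that $\Gamma(I_0,\Lambda)\subset I_0$. So $\Gamma$ induces a symmetric bilinear map $B\times B\to B$ of degree $-1$. It is a derivation in each argument, and $\Gamma(p_1,u)=L_0u$.

By Gorenstein duality there is a unique operator $D$ of degree $-1$ on $B$ such that $\phi(v\,Du)=\phi(\Gamma(u,v))$ for all $u,v$. For $u\in B_i$ and $v\in B_{s-i}$,
$$\begin{aligned}\phi\big(v\,(p_1D-Dp_1)u\big)&=\phi\big(\Gamma(u,p_1v)-\Gamma(p_1u,v)\big)\\&=\phi(vL_0u-uL_0v)=(2i-s)\,\phi(uv).\end{aligned}$$
Thus $[p_1,D]=2L_0-s$, and $(p_1,\,2L_0-s,\,D)$ is an $\mathfrak{sl}_2$-triple. Hence $p_1$ is $s$-Lefschetz on $B$. By Lemma 1(a), $\rho+\tau p_1$ is a strong Lefschetz element of $R/I$ for all but finitely many $\tau$.

Finally, consider the ideal $(W_a,\dots,W_{a+m-1},e_{m+1},\dots,e_n)$. The common zeros of $e_{m+1},\dots,e_n$ form the coordinate $m$-planes. By Theorem B(2) in $m$ variables, the ideal is Artinian exactly when $\kappa\notin\Sigma(a,m)$. It is then a complete intersection, hence Gorenstein.

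To check stability, note that $(e_{m+1},\dots,e_n)\Lambda$ is the kernel of the restriction of symmetric polynomials to the first $m$ variables. This restriction commutes with each $L_j$, so we may assume $n=m$. Then every $L_j$ is a $\Lambda$-linear combination of $L_0,\dots,L_{m-1}$. By (5), we have the following equalities of ideals in $\Lambda$:
$$(W_a,\dots,W_{a+m-1})=(L_jW_a:\ j\ge0)=(W_k:\ k\ge a).$$
By (5) again, this ideal is stable under every $L_j$. ∎
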